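\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PHG}{\mathrm{PHG}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\title{\bf Local maps, moment identities,\\
and arcs in Hjelmslev planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

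\begin{document}
\maketitle

\begin{abstract}
For a finite chain ring $R$ of length $2$ with residue field
$\mathbb{F}_q$, an arc of the projective Hjelmslev plane over $R$ is a
set of points no three of which are collinear. The largest size
$m_2(R)$ of an arc is known when the characteristic of $R$ is $4$ or an
odd prime. We study the two other cases. For every ring $R$ of
characteristic $2$, we prove that $m_2(R)=q^2+2$. For the Galois rings
of odd characteristic, we prove that the upper bound $q^2$ is attained
only by $\mathbb{Z}_9$, and we lower it to $q^2-q^{3/2}/4+O(q^{5/4})$.
For a prime $p$, we obtain the stronger bound
$m_2(\mathbb{Z}_{p^2})\le\frac{44}{45}p^2+O(p^{3/2})$.
\end{abstract}

\section{Introduction}

Let $R$ be a finite chain ring of length $2$, that is, a finite local
ring whose radical is its only nonzero proper one-sided ideal. Write
$\F_q$ for its residue field and $p$ for the characteristic of $\F_q$.
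Then, $|R|=q^2$, and $R$ has characteristic $p$ or $p^2$. The points
and lines of the \emph{projective Hjelmslev plane} $\PHG(2,R)$ are the
free submodules of rank $1$ and $2$ of the right module $R^3$. An
\emph{arc} is a set of points that meets every line in at most two
points. Arcs with $k$ points are also called $(k,2)$-arcs. We write
$m_2(R)$ for the largest size of an arc.

Over a finite field, the largest arcs have $q+2$ points if $q$ is even
and $q+1$ points if $q$ is odd, and Segre proved that the latter are
conics \cite{Hirschfeld,Segre55}. Over a chain ring, the problem
depends on the characteristic as well as on $q$. It is also a problem
about codes. For instance, a largest arc over $\Z_4$ yields an optimal
non-linear binary $(14,2^6,6)$ code \cite{HKL}.

Honold and Landjev \cite{HL01,HL05} showed that $m_2(R)=q^2+q+1$ in
characteristic $4$, that $m_2(R)\le q^2+q$ in characteristic $2$, and
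that $m_2(R)\le q^2$ for odd $q$. Honold and Kiermaier \cite{HK13}
constructed arcs with $q^2$ points in odd prime characteristic, with
$q^2+2$ points in characteristic $2$, and with $(q+1)^2/4$ points in odd
characteristic $p^2$. Two cases were thus left open. In them, the exact
value was known only for $q\le5$. Computer classifications give
$m_2(R)=18$ for both rings of order $16$ and characteristic $2$
\cite{HK06}, and $m_2(\Z_{25})=21$ \cite{KKK}. The determination of
$m_2(R)$ is the first open problem of Honold, Kiermaier and Landjev
\cite[Section~5.2]{HKL}. They remark that the numerical data suggest
that the bounds $q^2+q$ and $q^2$ are not met for large $q$.

In this paper, we solve the problem in characteristic $2$. For all
these rings, commutative or not, we prove that $m_2(R)=q^2+2$. In odd
characteristic $p^2$, we prove that an arc with $q^2$ points exists only
if $R=\Z_9$. We also show that $q^2-m_2(R)$ is at least
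$(1/4-o(1))q^{3/2}$ for these rings, and at least $(1/45-o(1))p^2$ for
$R=\Z_{p^2}$. We do not determine the exact value in odd characteristic
$p^2$.

Our method comes from the work of Bhunia on good slopes of permutations
\cite{Bhunia}. That paper considers a set of $p^2$ points of
$\Z_{p^2}^2$ with one point above each point of $\F_p^2$. To each line
of $\F_p^2$, it attaches a \emph{local map}, which records the second
digit of a linear form on the points above the line. The local maps are
restricted by R\'edei's theorem. Weighted sums of them, called moment
identities, are then compared across several directions, and the carry
of the addition of $\Z_{p^2}$ produces a contradiction
\cite[Lemmas~4.10 and~6.1]{Bhunia}. We follow this plan for arcs, with
the theorems of Segre in place of that of R\'edei. For odd $q$, the
carry is again the obstruction. To allow many missing points, we
multiply the local maps by an error locator, as in the decoding method
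of Welch and Berlekamp \cite{WB}. In characteristic $2$, there is no
carry, and the local maps describe arbitrary hyperovals. Here, we use
the moment identities to fill in the missing points, and the
contradiction comes from a parity count.

We recall the geometry and the results that we cite in
Section~\ref{sec:prelim}, and we state our theorems in
Section~\ref{sec:main}. Section~\ref{sec:local} introduces local arcs.
Section~\ref{sec:even} develops the moment identities in characteristic
$2$, and Section~\ref{sec:exact} deduces the exact maximum.
Section~\ref{sec:ovals} excludes arcs with $q^2$ points over Galois
rings, and Section~\ref{sec:gap} proves the gap below $q^2$. Three open
questions are listed in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

This section describes the rings and their planes. It also contains the
facts about arcs and polynomials over $\F_q$ that the proofs require.

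There are two kinds of chain rings of length $2$ with residue field
$\F_q$; see \cite{Cronheim} or \cite[Section~2]{HKL}. The \emph{Galois
ring} $\G_q$ is the only one of characteristic $p^2$, and
$\G_p=\Z_{p^2}$. Those of characteristic $p$ are the rings
$$
\F_q[\eps;\sigma]=\{a+b\eps:a,b\in\F_q\},\quad \eps^2=0,\quad
\eps a=a^\sigma\eps,
$$
where $\sigma$ is a power of $p$ with $1\le\sigma<q$.

A point of $\PHG(2,R)$ is generated by a column vector with a unit
coordinate, and a line is the kernel of a row vector with a unit
coordinate. Reduction modulo the radical maps them to a point $P$ and a
line $\ell$ of $\PG(2,q)$. We say that the point lies \emph{above} $P$
and that the line is a \emph{lift} of $\ell$. For $P\in\ell$, the points
above $P$ on a fixed lift of $\ell$ form a \emph{segment} with
\emph{direction} $\ell$. Every matrix in $\mathrm{GL}_3(\F_q)$ is the
reduction of one in $\mathrm{GL}_3(R)$. We may therefore choose
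coordinates in $\PG(2,q)$ freely.

\begin{lemma}[{\cite[Section~2]{HKL}}]\label{lem:geometry}
Let $P$ be a point on a line $\ell$ of $\PG(2,q)$.
\begin{enumerate}
\item The points and segments above $P$ form an affine plane of order
$q$. Two segments are parallel exactly when they have the same
direction.
\item The segments with direction $\ell$, together with one further
point $\infty_\ell$, are the points of a plane $\Pi_\ell$ isomorphic to
$\PG(2,q)$. The lines that miss $\infty_\ell$ are the $q^2$ lifts of
$\ell$. Each line through $\infty_\ell$ consists of $\infty_\ell$ and
the $q$ segments above one point of $\ell$.
\end{enumerate}
\end{lemma}

Arcs of $\PG(2,q)$ are defined as above, and a \emph{hyperoval} is an
arc with $q+2$ points. It meets every line in $0$ or $2$ points. All our
conics are non-degenerate. Parts (i)--(iii) of the next theorem are due
to Segre, and part (iv) is due to Voloch. Proofs can also be found in
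\cite[Chapters~8 and~10]{Hirschfeld}.

\begin{theorem}[{\cite{Segre55,Segre67,Voloch}}]\label{thm:segre}
Let $A$ be an arc of $\PG(2,q)$.
\begin{enumerate}
\item If $q$ is even and $|A|>q-\sqrt q+1$, then $A$ lies in a
hyperoval.
\item If $q$ is odd, then $|A|\le q+1$, and $A$ is a conic if equality
holds.
\item If $q$ is odd and $|A|>q-\sqrt q/4+7/4$, then $A$ lies in a conic.
\item If $q$ is an odd prime and $|A|>44q/45+2$, then $A$ lies in a
conic.
\end{enumerate}
\end{theorem}

A set of $q+1$ points of $\PG(2,q)$ that meets every line is itself a
line. Indeed, a line through a point outside the set meets it exactly
once. Hence, a line through two points of the set is contained in it.

We put $0^0=1$. The sum $\sum_{x\in\F_q}x^i$ is $-1$ if $i$ is a
positive multiple of $q-1$, and it is $0$ otherwise. In particular, the
values of a polynomial in one variable of degree at most $q-2$ sum to
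zero. Every function on $\F_q^n$ is represented by a unique
\emph{reduced} polynomial, of degree less than $q$ in each variable, and
reduction does not increase the total degree. The following is the
minimum weight of a generalised Reed--Muller code.

\begin{lemma}[{\cite{KLP}}]\label{lem:weight}
Let $0\le j\le q-1$. A nonzero function on $\F_q^3$ given by a
polynomial of degree at most $q-1+j$ is nonzero at $(q-j)q$ or more
vectors.
\end{lemma}

\section{The largest arcs}\label{sec:main}

We now state the three theorems of the paper and derive their
consequences. They are proved in Sections~\ref{sec:exact},
\ref{sec:ovals} and~\ref{sec:gap}, respectively.

\begin{theorem}\label{thm:even}
Let $R$ be a chain ring of length $2$ and characteristic $2$ with
residue field $\F_q$. Then, $m_2(R)=q^2+2$.
\end{theorem}

\begin{theorem}\label{thm:ovals}
Let $q\ge5$ be an odd prime power. Then, $m_2(\G_q)<q^2$.
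\end{theorem}

\begin{theorem}\label{thm:gap}
Let $q$ be an odd prime power, and let $t$ be a real number with
$1\le t\le q/20$. Suppose that every arc of $\PG(2,q)$ with at least
$q+2-t$ points lies in a conic. Then,
$$
m_2(\G_q)\le q^2-tq+100\,q\sqrt t.
$$
\end{theorem}

The hypothesis of Theorem~\ref{thm:gap} is supplied by
Theorem~\ref{thm:segre}.

\begin{corollary}\label{cor:gap}
For odd prime powers $q$ and odd primes $p$, we have
$$
m_2(\G_q)\le q^2-\tfrac14q^{3/2}+O(q^{5/4}),\quad
m_2(\Z_{p^2})\le\tfrac{44}{45}\,p^2+O(p^{3/2}),
$$
with absolute implied constants.
\end{corollary}

\begin{proof}
We may assume that $q$ and $p$ are large. By parts (iii) and (iv) of
Theorem~\ref{thm:segre}, we can take $t=\sqrt q/4$ and $t=p/45-1$,
respectively, in Theorem~\ref{thm:gap}.
\end{proof}

\begin{corollary}\label{cor:ovals}
Let $q$ be odd. The plane $\PHG(2,R)$ has an arc with $q^2$ points if
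and only if $R$ has prime characteristic or $R=\Z_9$.
\end{corollary}

\begin{proof}
Such arcs exist in prime characteristic \cite{HK13} and over $\Z_9$
\cite{HL01,HKL}. Theorem~\ref{thm:ovals} covers all other rings.
\end{proof}

Table~\ref{tab:values} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Characteristic & Earlier results & This paper\\ \hline
$2$ & $q^2+2\le m_2(R)\le q^2+q$ & $m_2(R)=q^2+2$\\
$4$ & $m_2(R)=q^2+q+1$ & \\
$p$ odd & $m_2(R)=q^2$ & \\
$p^2$ odd & $(q+1)^2/4\le m_2(R)\le q^2$ &
$m_2(R)<q^2$ for $q\ge5$; Corollary~\ref{cor:gap}\\ \hline
\end{tabular}
\caption{The largest size of an arc of $\PHG(2,R)$.}\label{tab:values}
\end{table}

\section{Multiplicities and local arcs}\label{sec:local}

Let $K$ be an arc of $\PHG(2,R)$. For a point $P$ of $\PG(2,q)$, let
$\mu(P)$ be the number of points of $K$ above $P$. We put
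$S=\{P:\mu(P)=1\}$, and we let $T$ be the complement of $S$ in
$\PG(2,q)$. This notation is kept for the rest of the paper.

Let $\ell$ be a line of $\PG(2,q)$. Each point of $K$ above $\ell\cap S$
lies on one segment with direction $\ell$. By
Lemma~\ref{lem:geometry}(ii), these segments and $\infty_\ell$ form an
arc of $\Pi_\ell$. We call it the \emph{local arc} $K_\ell$. Its size is
\begin{equation}\label{eq:localsize}
|K_\ell|=q+2-|\ell\cap T|.
\end{equation}
The next lemma is essentially known \cite{HL01,HKL}. We give the proof
because we also need the first assertion of (i).

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item Let $\mu(P)\ge1$. Then, $\mu$ vanishes on $\ell\setminus\{P\}$ for
at least $\mu(P)-1$ lines $\ell$ through $P$, and
$|K|\le q^2+2q-(q-1)\mu(P)$.
\item If $q\ge5$ is odd and $|K|=q^2$, then $T$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $A\in K$ above $P$. The segments that join $A$ to the other points
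of $K$ above $P$ are distinct, because $K$ is an arc. Hence, they have
$\mu(P)-1$ distinct directions. For each line $\ell$ through $P$, the
$q$ lifts of $\ell$ through $A$ cover all points above
$\ell\setminus\{P\}$, by Lemma~\ref{lem:geometry}(ii). If $\ell$ is one
of the above directions, each of these lifts already contains two points
of $K$ above $P$, and $\mu$ vanishes on $\ell\setminus\{P\}$. Otherwise,
at most $q$ points of $K$ lie above $\ell\setminus\{P\}$. Thus,
$|K|\le\mu(P)+q(q+2-\mu(P))$, which proves (i).

For (ii), part (i) gives $\mu\le2$, since $q^2-q+3<q^2$. Suppose that
$\mu(P)=2$. Let $\ell$ be a line through $P$ on which $\mu$ is positive
at some other point. By the preceding paragraph, no segment with
direction $\ell$ contains two points of $K$. Since $\mu\le2$, the points
of $K$ above $\ell$ give an arc of $\Pi_\ell$. By
Theorem~\ref{thm:segre}(ii), at most $q-1$ of them lie above
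$\ell\setminus\{P\}$. There are at most $q$ such lines $\ell$, and hence
$|K|\le2+q(q-1)<q^2$. Therefore, $\mu\le1$ and $|T|=q+1$. By
\eqref{eq:localsize} and Theorem~\ref{thm:segre}(ii), the set $T$ meets
every line. Thus, it is a line.
\end{proof}

For a real function $f$ on the points of $\PG(2,q)$, write
$f(\ell)=\sum_{P\in\ell}f(P)$ and $\Sigma=\sum_Pf(P)$. The mean of
$f(\ell)$ is $\bar f=(q+1)\Sigma/(q^2+q+1)$, and
$\sum_\ell f(\ell)^2=\Sigma^2+q\sum_Pf(P)^2$. Since
$(q+1)^2\ge q^2+q+1$, we obtain the standard variance bound
\begin{equation}\label{eq:variance}
\sum_\ell\bigl(f(\ell)-\bar f\bigr)^2\le q\sum_Pf(P)^2.
\end{equation}

\begin{lemma}\label{lem:fewheavy}
If $q\ge50$ and $|K|\ge19q^2/20$, then $|T|\le q^2-|K|+10q$.
\end{lemma}

\begin{proof}
Let $e$ be the sum of $\mu(P)-1$ over the points with $\mu(P)\ge2$. By
Lemma~\ref{lem:mult}(i), we have $\mu\le q/10$ and $|K|\le2q^2$, and at
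least $e$ lines satisfy $\mu(\ell)\le q/10$. Moreover,
$\bar\mu\ge|K|/(q+1)\ge9q/10$ and $\sum_P\mu(P)^2\le|K|+eq/10$. Now
\eqref{eq:variance} gives
$$
e\,(4q/5)^2\le q\,(2q^2+eq/10),
$$
and hence $e\le4q$. Since $|K|\le|S|+2e$, we conclude that
$|T|\le q^2+q+1-|K|+8q$.
\end{proof}

\section{Moment identities in characteristic \texorpdfstring{$2$}{2}}
\label{sec:even}

In this section, $R=\F_q[\eps;\sigma]$, where $q\ge4$ is even, and $K$
is a hypothetical arc with at least $q^2+3$ points.
Lemma~\ref{lem:mult}(i) gives $\mu\le1$. Hence, no point of $K$ lies
above $T$, and
$$
|T|\le q-2.
$$
Our aim is to select a point above each element of $T$ in a way that
agrees with the hyperovals containing the local arcs.

We represent each point of $\PG(2,q)$ by a fixed column vector, denoted
by the same letter. A point above $P$ is generated by $P+V\eps$, where
$V\in\F_q^3$ is determined modulo $P$. For a nonzero row vector
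$u\in\F_q^3$, let $\ell_u$ be the line $uP=0$. Its lifts are the kernels
of the rows $u+w\eps$ with $w\in\F_q^3$. We have
\begin{equation}\label{eq:incidence}
(u+w\eps)(P+V\eps)=uP+(uV+wP^\sigma)\eps,
\end{equation}
where $P^\sigma$ is computed coordinatewise. Thus, the segments with
direction $\ell_u$ above a point $P\in\ell_u$ correspond to the $q$
values of $uV$. For $P\in S$, let $P+V(P)\eps$ generate the point of $K$
above $P$.

A line is \emph{long} if it contains at least $\sqrt q+1$ points of $T$,
and it is \emph{short} otherwise. A nonzero row $u$ is long or short if
$\ell_u$ is. The first part of the next lemma is Johnson's bound.

\begin{lemma}\label{lem:long}
\begin{enumerate}
\item For $T'\subseteq T$, at most $|T'|/2$ lines contain $\sqrt q+1$ or
more points of $T'$.
\item A polynomial in $u$ of degree at most $3q/2$ that vanishes at $0$
and at every short $u$ vanishes on all of $\F_q^3$.
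\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=|T'|$ and $k=\lceil\sqrt q+1\rceil$. Suppose that there are
$\lambda>0$ such lines, and mark $k$ points of $T'$ on each. If $P$ is
marked on $r_P$ lines, then $\sum r_P=\lambda k$ and
$\sum r_P(r_P-1)\le\lambda(\lambda-1)$. The Cauchy--Schwarz inequality
gives $\lambda(k^2-n)\le n(k-1)$. Since $n\le q\le(k-1)^2$, we have
$k^2-n>2(k-1)$, and (i) follows.

By (i), there are at most $(q/2-1)(q-1)$ long rows. By
Lemma~\ref{lem:weight} with $j=q/2+1$, a nonzero function of degree at
most $3q/2$ is nonzero at $(q/2-1)q$ or more rows. This proves (ii).
\end{proof}

For each short line $\ell$, we fix a hyperoval of $\Pi_\ell$ that
contains $K_\ell$. It exists by \eqref{eq:localsize} and
Theorem~\ref{thm:segre}(i). As it contains $\infty_\ell$, it has exactly
one segment above each $P\in\ell$. For $\ell=\ell_u$, let $N_u(P)$ be
the value of $uV$ on this segment. We call $N_u:\ell_u\to\F_q$ the
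\emph{local map} of $u$. For every $w$, the equation
$N_u(P)=wP^\sigma$ has $0$ or $2$ solutions $P\in\ell_u$.

The next lemma is a form of the classical fact that the polynomial of a
hyperoval has only terms of even degree \cite{SB}.

\begin{lemma}\label{lem:evenmoment}
Let $u$ be short, and let $G$ be a form of degree $q/2-1$ in three
variables over $\F_q$. Then,
$\sum_{P\in\ell_u}N_u(P)G(P)^{2\sigma}=0$.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ be the coordinates of $P$ in a basis of the kernel of
$u$. For all $w_1,w_2\in\F_q$, exactly $q+1$ or $q-1$ terms of the sum
$$
\sum_{P\in\ell_u}\bigl(N_u(P)+w_1\xi^\sigma+w_2\eta^\sigma\bigr)^{q-1}
$$
equal $1$, and the others vanish. Hence, the sum is $1$. It is a reduced
polynomial in $w_1$ and $w_2$, and therefore its part of degree $q-2$ is
zero. This part is
$\sum_PN_u(P)(w_1\xi^\sigma+w_2\eta^\sigma)^{q-2}$. Since
$\binom{q-2}{2i}$ is odd for $0\le i<q/2$, we obtain
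$\sum_PN_u(P)(\xi^i\eta^{q/2-1-i})^{2\sigma}=0$ for these $i$. On
$\ell_u$, the function $G^{2\sigma}$ is a linear combination of the
weights that occur here.
\end{proof}

We call a vector $V$ \emph{compatible} at a point $P$ if $uV=N_u(P)$ for
every short $u$ with $uP=0$. For $P\in S$, the vector $V(P)$ is
compatible. Let $A$ be a set of points $P$ at which compatible vectors
$V(P)$ have been chosen, and let $G$ be as in
Lemma~\ref{lem:evenmoment}. We define the \emph{moment}
$$
M_{A,G}(u)=\sum_{P\in A}\bigl(1+(uP)^{q-1}\bigr)\,
\bigl(uV(P)\bigr)\,G(P)^{2\sigma}.
$$
It is a polynomial in $u$ of degree at most $q$ that vanishes at $0$.
For $u\ne0$, only the points of $A\cap\ell_u$ contribute. Hence,
Lemma~\ref{lem:evenmoment} gives
\begin{equation}\label{eq:moment}
M_{A,G}(u)=\sum_{P\in\ell_u\setminus A}N_u(P)G(P)^{2\sigma}
\quad\text{for every short }u.
\end{equation}

\begin{lemma}\label{lem:isolate}
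Let $z\in T$, and suppose that every line through $z$ contains at most
$q/2$ points of $T$. Then, there is a compatible vector at $z$.
\end{lemma}

\begin{proof}
Put $k=q/2-1$. List the points of $T\setminus\{z\}$ as $z_1,\dots,z_n$
in such a way that those on a common line through $z$ are consecutive.
We have $n\le2k$, and each line through $z$ contains at most $k$ of
them. Hence, $z$, $z_i$ and $z_{i+k}$ are never collinear. It follows
that $T\setminus\{z\}$ is covered by $k$ lines that miss $z$. Let $G$ be
the product of their equations, scaled so that $G(z)=1$, and put
$M=M_{S,G}$.

By \eqref{eq:moment}, a short $u$ satisfies $M(u)=N_u(z)$ if $uz=0$, and
$M(u)=0$ otherwise. Thus, the polynomial $(uz)M(u)$, whose degree is at
most $q+1$, vanishes everywhere by Lemma~\ref{lem:long}(ii). Choose
linear coordinates $u_1,u_2,u_3$ with $u_1=uz$. As $M$ vanishes for
$u_1\ne0$, its reduced polynomial is $(1+u_1^{q-1})g(u_2,u_3)$ for some
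$g$. Since $\deg M\le q$ and $M(0)=0$, the polynomial $g$ is a linear
form. Hence, there is a vector $V$ with $M(u)=uV$ whenever $uz=0$. This
vector is compatible at $z$.
\end{proof}

To treat a line with more than $q/2$ points of $T$, we need a fact about
binomial coefficients.

\begin{lemma}\label{lem:binomial}
Let $0\le d\le q-3$, and let $\alpha,\beta,\gamma\in\F_q$ with
$\gamma\ne0$. Then, fewer than $q/2$ integers $a$ with $1\le a\le d$
satisfy $\binom da\beta+\binom d{a-1}\alpha=\gamma$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $a$ for which $\binom da$ is odd, and let $D'$ be
the symmetric difference of $D$ and $D+1$. The solutions lie in $D$ if
$\gamma\ne\alpha$, in $D+1$ if $\gamma\ne\beta$, and in $D'$ if
$\gamma=\alpha=\beta$. Each of these sets contains $0$ or $d+1$. Hence,
it suffices to show that $|D|\le q/2$ and $|D'|\le q/2$.

Write $q=2^r$. Since $d\le q-3$, one of the binary digits of $d$ in the
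positions $1,\dots,r-1$ is zero. By Lucas' theorem, $|D|\le q/2$. If $d$
is even, then $|D|\le q/4$, and hence $|D'|\le q/2$. If $d$ is odd, then
$D$ is a union of pairs $\{2i,2i+1\}$, and hence $|D'|\le|D|$.
\end{proof}

\begin{proposition}\label{prop:fill}
There is a compatible vector at every point of $\PG(2,q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:isolate}, we may assume that some line $L$ contains
more than $q/2$ points of $T$. This line is long, and it is unique
because $|T|\le q-2$. Thus, Lemma~\ref{lem:isolate} provides compatible
vectors at the points of $T'=T\setminus L$. Let $A$ be the complement of
$L$.

The line $L$ contains at least $3+|T'|$ points of $S$. By
Lemma~\ref{lem:long}(i), at most $|T'|/2$ of them lie on a long line
other than $L$. We choose coordinates such that $L$ is the line $x_3=0$,
and such that $(1,0,0)$ and $(0,1,0)$ are points of $S$ on no other long
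line. We represent the points of $A$ as $(x,y,1)$, and we take their
compatible vectors in the form $(V_1,V_2,0)$. Thus, $V_1$ and $V_2$ are
functions on $\F_q^2$. The line $y=mx+c$ has $u=(m,1,c)$, and the line
$x=c$ has $u=(1,0,c)$. Put
$$
B=\{2\sigma i:0\le i<q/2\},\quad \kappa=\sigma(q-2).
$$
The $q/2$ elements of $B$ are distinct modulo $q-1$, and $\kappa$ is the
largest one.

If $x_3$ divides $G$, then $M_{A,G}$ vanishes at every short $u$ by
\eqref{eq:moment}. Hence, it vanishes everywhere by
Lemma~\ref{lem:long}(ii). Taking monomials for $G$, we obtain
\begin{equation}\label{eq:lower}
\sum_{y=mx+c}x^b(V_2+mV_1)=0,\quad \sum_{x=c}y^bV_1=0
\end{equation}
for all $m,c\in\F_q$ and $b\in B\setminus\{\kappa\}$, where each sum
runs over the $q$ affine points of the indicated line. For $b=\kappa$,
we denote these two sums by $N(m,c)$ and $N(\infty,c)$. If $u=(m,1,c)$
is short, then \eqref{eq:moment} with $G=x_1^{q/2-1}$ shows that
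$N(m,c)$ is the value of $N_u$ at $(1,m,0)$. By the choice of
coordinates, $N(0,c)$ is therefore an affine function of $c$. In the
same way, so is $N(\infty,c)$.

We claim that $N(m,c)$ is an affine function of $c$ for every
$m\in\F_q$. This will finish the proof. Indeed, if
$N(m,c)=n_0+n_1c$, then $(0,n_0,n_1)$ is compatible at $(1,m,0)$.

Fix $d$ with $0\le d\le q-3$, and put $\nu(m)=\sum_cc^dN(m,c)$. By the
formula for power sums, the claim says that $\nu=0$ for all these $d$.
We already know that $\nu(0)=0$. Let $b\in B$. On the line $y=mx+c$, the
function $x^{\kappa-b}y^b$ is the sum of $m^bx^\kappa$ and a linear
combination of the powers $x^{b'}$ with $b'\in B\setminus\{\kappa\}$.
Moreover, $c=y+mx$ on this line. Hence, \eqref{eq:lower} gives
\begin{equation}\label{eq:expand}
m^b\nu(m)=\sum_{x,y\in\F_q}x^{\kappa-b}y^b(y+mx)^d(V_2+mV_1)
=\sum_{a=0}^{d+1}\phi_{a,b}\,m^a
\end{equation}
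for all $m\in\F_q$, where
\begin{equation}\label{eq:phi}
\phi_{a,b}=\binom da\sum_{x,y}x^{\kappa-b+a}y^{b+d-a}V_2
+\binom d{a-1}\sum_{x,y}x^{\kappa-b+a-1}y^{b+d-a+1}V_1.
\end{equation}
A term with a vanishing binomial coefficient is omitted when $a=0$ or
$a=d+1$. Since $\nu(0)=0$, we have $\phi_{0,b}=0$. We also have
$\phi_{d+1,b}=\sum_{x,y}x^{\kappa-b+d}y^bV_1=0$. For $b\ne\kappa$, this
follows from \eqref{eq:lower}, and for $b=\kappa$, it holds because
$N(\infty,c)$ is affine.

Suppose that $\nu\ne0$. By \eqref{eq:expand} with $b=0$, there is an
exponent $e$ with $1\le e\le d$ whose coefficient $\gamma=\phi_{e,0}$ in
$\nu$ is nonzero. The functions $m^i$ on $\F_q^\times$, with $i$ taken
modulo $q-1$, are linearly independent. Hence, \eqref{eq:expand} shows
that every $b\in B$ has an integer $a(b)$ with
\begin{equation}\label{eq:ab}
1\le a(b)\le d,\quad a(b)\equiv e+b\pmod{q-1},\quad
\phi_{a(b),b}=\gamma.
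\end{equation}
These $q/2$ integers are distinct.

For $a=a(b)$, the four exponents in \eqref{eq:phi} do not depend on $b$
modulo $q-1$. We check that they are positive. This can fail only if
$a(0)=d$ or $a(\kappa)=1$. Put $b_0=2$ if $\sigma=1$, and $b_0=q$
otherwise. Then, $b_0$ and $\kappa-b_0$ lie in $B$, and $b_0$ is
congruent to $1$ or $2$ modulo $q-1$. If $a(0)=d$, then $a(b_0)$ is
congruent to $d+1$ or $d+2$. If $a(\kappa)=1$, then $a(\kappa-b_0)$ is
congruent to $0$ or $-1$. As $d\le q-3$, both contradict \eqref{eq:ab}.

Consequently, for $a=a(b)$, the two sums in \eqref{eq:phi} have values
$\beta$ and $\alpha$ that do not depend on $b$. The $q/2$ integers
$a(b)$ then satisfy $\binom da\beta+\binom d{a-1}\alpha=\gamma$. This
contradicts Lemma~\ref{lem:binomial}, and the claim follows.
\end{proof}

\section{The exact maximum in characteristic \texorpdfstring{$2$}{2}}
\label{sec:exact}

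Proposition~\ref{prop:fill} extends a large arc to a set with one point
above every point of $\PG(2,q)$. We show that $q+1$ points of this set
are collinear.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The lower bound is proved in \cite{HK13}; see also
Example~\ref{ex:even}. For $q=2$, the upper bound is the bound $q^2+q$
of \cite{HL05}. Let $q\ge4$, suppose that $K$ is an arc with at least
$q^2+3$ points, and use the notation of Section~\ref{sec:even}. By
Proposition~\ref{prop:fill}, we can choose a compatible vector $V(P)$ at
each $P\in T$. Let $K'\supseteq K$ consist of the $q^2+q+1$ points
generated by the vectors $P+V(P)\eps$. Put
$$
F(u,w)=\sum_{P}\bigl(1+(uP)^{q-1}\bigr)
\bigl(1+(uV(P)+wP^\sigma)^{q-1}\bigr),
$$
where $P$ runs over $\PG(2,q)$. For $u\ne0$, formula
\eqref{eq:incidence} shows that $F(u,w)\in\F_2$ is the parity of the
number of points of $K'$ on the line given by $u+w\eps$. By
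compatibility, $F(u,w)=0$ if $u$ is short. Moreover, $F(0,w)=1$, because
the equation $wP^\sigma=0$ has $q+1$ or $q^2+q+1$ solutions.

As a polynomial in $w$, the function $F$ has degree at most $q-1$, and
hence it is reduced. Consider the coefficient of a monomial in $w$ of
degree at least $q/2$. It is a polynomial in $u$ of degree at most
$2(q-1)-q/2$, and it vanishes at $0$ and at every short $u$. By
Lemma~\ref{lem:long}(ii), it vanishes everywhere. Thus, for each $u$,
the polynomial $f(w)=F(u,w)$ has degree less than $q/2$. The polynomial
$f^2+f$ is then reduced and vanishes on $\F_q^3$. Hence, it is zero, and
$f$ is constant.

Now let $u$ run over representatives of the lines of $\PG(2,q)$. For
each $P$, the equations $uP=uV(P)=0$ have $1$ or $q+1$ solutions.
Therefore,
$$
\sum_uF(u,0)=q^2+q+1=1
$$
in $\F_2$. Choose $u$ with $F(u,0)=1$, and put $\ell=\ell_u$. Since
$F(u,w)$ does not depend on $w$, every lift of $\ell$ contains a point
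of $K'$. Thus, the $q+1$ segments with direction $\ell$ that meet $K'$
form a set that meets every line of $\Pi_\ell$. This set is a line of
$\Pi_\ell$, and it misses $\infty_\ell$. Hence, the $q+1$ points of $K'$
above $\ell$ are collinear. At least $q+1-|T|\ge3$ of them belong to
$K$, a contradiction.
\end{proof}

For completeness, we describe an arc of the size found by Honold and
Kiermaier \cite{HK13}.

\begin{example}\label{ex:even}
Let $\rho$ be the automorphism of $\F_q$ with $(a^\sigma)^\rho=a^2$. The
map $a\mapsto a^\rho(a+1)$ vanishes at $0$ and $1$, and so it omits some
value $b\ne0$. For $P=(x_1,x_2,x_3)$, define $V(P)=(V_1,V_2,0)$ by
$V_1^\rho=(x_1+x_2)x_3$ and $V_2^\rho=bx_1x_3$. Then,
$(uV(P)+wP^\sigma)^\rho$ is a quadratic form in $P$. The value of its
polar form on a basis of the kernel of $u$ is a nonzero multiple of
$$
u_1^\rho(u_1+u_2)+b\,u_2^\rho u_2.
$$
This element is nonzero unless $u_1=u_2=0$. Hence, for every line
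$\ell_u$ other than $x_3=0$, the quadratic form has at most two zeros on
$\ell_u$, and each lift of $\ell_u$ contains at most two of the points
generated by $P+V(P)\eps$. We keep the $q^2$ points with $x_3\ne0$ and
two of the others. They form an arc with $q^2+2$ points.
\end{example}

\section{Moment identities over Galois rings}\label{sec:ovals}

From now on, $q$ is odd, $R=\G_q$ and $s=q/p$. We identify $\F_q$ with
$pR$ by multiplication by $p$. For $a\in\F_q$, let $\tau(a)$ be the
$p$th power of any element of $R$ with residue $a^s$. It does not depend
on this element, its residue is $a$, and $\tau$ is multiplicative. Since
$\frac1p\binom pk\equiv(-1)^{k-1}/k\pmod p$, the binomial theorem gives
$$
\tau(x)+\tau(y)=\tau(x+y)+pE(x,y),\quad
E(x,y)=\sum_{k=1}^{p-1}\frac{(-1)^k}k\,x^{ks}y^{(p-k)s}.
$$
For $q=p$, this is the carry polynomial of \cite[Lemma~4.8]{Bhunia}.

Let $K$ be an arc, and choose a line at infinity in $\PG(2,q)$. The
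point of $K$ above an affine point $(x,y)\in S$ has affine coordinates
$(X,Y)=(\tau(x)+pV_1,\tau(y)+pV_2)$, with $V_1,V_2\in\F_q$. We define
the \emph{local maps} on these points of $S$ by
\begin{equation}\label{eq:psi}
\psi_\infty=V_1,\quad \psi_m=V_2+mV_1+E(mx,y)\quad(m\in\F_q).
\end{equation}
Let $\ell$ be the line $y+mx=c$. Its lifts have the equations
$Y+\tau(m)X=\tau(c)+p(\alpha X+\beta)$ with $\alpha,\beta\in\F_q$. The
point above $(x,y)\in\ell$ lies on this lift exactly when
$\psi_m=\alpha x+\beta$. Thus, the coordinates $(x,\psi_m)$ identify
$\Pi_\ell$ with the projective closure of $\F_q^2$, and $\infty_\ell$
becomes the common point of the vertical lines. A conic through this
point has an equation
\begin{equation}\label{eq:conic}
(ax+b)\,\psi_m=Q(x),\quad \deg Q\le2,\quad(a,b)\ne(0,0).
\end{equation}
As the conic is non-degenerate, $Q$ does not vanish at a root of $ax+b$.
Hence, the conic has no affine point whose first coordinate is such a
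root. The same statements hold for the line $x=c$, with the coordinates
$(y,\psi_\infty)$.

For $f=\sum_if_ix^i\in\F_q[x]$, put
$$
\Lambda(f)=\sum_{k=1}^{p-1}\frac{(-1)^k}k\,f_{ks-1}.
$$
The next lemma computes the moments of the carry.

\begin{lemma}\label{lem:carry}
Let $H\in\F_q[x,y]$ have degree at most $q-2$, and let $H_0$ be its
homogeneous part of degree $q-2$. Then,
$\sum_{x,y\in\F_q}H(x,y)E(x,y)=\Lambda\bigl(H_0(x,1)\bigr)$.
\end{lemma}

\begin{proof}
The polynomial $E$ is homogeneous of degree $q$. Among the monomials of
degree at most $2(q-1)$, only $x^{q-1}y^{q-1}$ has a nonzero sum, and
this sum is $1$. It arises from the $k$th term of $E$ and the term of
$H_0$ in which $x$ has exponent $(p-k)s-1$. Finally, the coefficient
$(-1)^k/k\in\F_p$ is unchanged when $k$ is replaced by $p-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ovals}]
By the bound of \cite{HL01}, it suffices to exclude an arc $K$ with
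$q^2$ points. By Lemma~\ref{lem:mult}(ii), we may take $T$ as the line
at infinity. Then, the local maps are defined on all of $\F_q^2$. For
every affine line $\ell$, the local arc $K_\ell$ has $q+1$ points, and
it is a conic by Theorem~\ref{thm:segre}(ii). Every first coordinate
occurs on it, and hence $a=0$ in \eqref{eq:conic}. Thus, on each line,
the corresponding local map is a polynomial of degree at most $2$.

Put $H(x,y)=x^{s-1}(x+y)^{q-1-s}$, and consider
$$
\Omega=\sum_{m\in\F_q}\ \sum_{x,y\in\F_q}H(mx,y)\,\psi_m(x,y).
$$
On the line $y+mx=c$, the summand is a polynomial in $x$ of degree at
most $s+1$. Since $q\ge5$, we have $s+1\le q-2$. Hence, the sum over
each line vanishes, and $\Omega=0$.

We now evaluate $\Omega$ by means of \eqref{eq:psi}. As a polynomial in
$m$, the weight $H(mx,y)$ has degree at most $q-2$, and the coefficient
of $m^{q-2}$ is $x^{q-2}$. Therefore,
$$
\sum_mH(mx,y)=0,\quad \sum_mm\,H(mx,y)=-x^{q-2}.
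$$
Thus, $V_2$ contributes nothing, and $V_1$ contributes
$-\sum_xx^{q-2}\sum_y\psi_\infty(x,y)=0$. The carry vanishes for $m=0$.
For each of the other $q-1$ values of $m$, we substitute $x$ for $mx$
and apply Lemma~\ref{lem:carry}. This gives $\Omega=-\Lambda(H(x,1))$.
Since $q-1-s=(p-2)s+(s-1)$, Lucas' theorem shows that the coefficient of
$x^{ks-1}$ in $H(x,1)$ is $\binom{p-2}{k-1}$. Consequently,
$$
\Lambda\bigl(H(x,1)\bigr)
=\sum_{k=1}^{p-1}\frac{(-1)^k}k\binom{p-2}{k-1}
=\frac1{p-1}\sum_{k=1}^{p-1}(-1)^k\binom{p-1}k=\frac{-1}{p-1}=1
$$
in $\F_p$. Hence, $\Omega=-1$, a contradiction.
\end{proof}

\section{Gaps below \texorpdfstring{$q^2$}{q squared}}\label{sec:gap}

For a smaller arc, the local maps are only partially defined, and they
may have poles. We remove both defects by multiplying them by a
polynomial. The following lemma shows that the carry can still be
detected afterwards.

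\begin{lemma}\label{lem:hilbert}
Let $W\in\F_q[x]$ be nonzero of degree less than $q/3$. Then, there is
$g\in\F_q[x]$ of degree less than $q/2$ with $\Lambda(Wg)\ne0$.
\end{lemma}

\begin{proof}
Write $W=\sum_{i=0}^{s-1}x^iW_i(x^s)$, choose $i$ with $W_i\ne0$, and
put $n=\deg W_i$. Since $ns<q/3\le(p-1)s/2$, we have $n\le(p-3)/2$. For
$0\le b\le n$, the monomial $g_b=x^{s-1-i+bs}$ has degree less than
$(n+1)s<q/2$. If $W_i=\sum_aw_ax^a$, then
$$
\Lambda(Wg_b)=\sum_{a=0}^n\frac{(-1)^{a+b+1}}{a+b+1}\,w_a.
$$
Up to the signs of its rows and columns, the matrix of this system is a
Hilbert matrix. By Cauchy's formula, its determinant is
$\pm\prod_{a<b}(b-a)^2/\prod_{a,b}(a+b+1)$. This is nonzero in $\F_p$,
because $2n+1<p$. Hence, $\Lambda(Wg_b)\ne0$ for some $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that an arc $K$ has more than $q^2-tq+100q\sqrt t$ points. Since
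$|K|\le q^2$, we have $t>10^4$, and hence $q>2\cdot10^5$. Moreover,
$|K|\ge19q^2/20$, and Lemma~\ref{lem:fewheavy} gives
$$
|T|\le q\,(t-50\sqrt t)\le q^2/20.
$$
Call a line \emph{bad} if it contains more than $t$ points of $T$. By
\eqref{eq:localsize} and the hypothesis, the local arc of every other
line lies in a conic. On average, a line contains at most
$|T|/q\le t-50\sqrt t$ points of $T$. By \eqref{eq:variance}, the number
of bad lines is at most $q|T|/(2500t)\le q^2/2500$. Hence, at least half
of the points of $\PG(2,q)$ lie on at most $q/1250$ bad lines. Three of
these points are collinear. We choose coordinates in which they are the
points at infinity of the lines $x=c$, $y=c$ and $x+y=c$. Let
$\mathcal L$ be the set of these $3q$ lines. Their local maps are
$\psi_\infty$, $\psi_0$ and $\psi_1$, respectively.

We impose the following linear conditions on a polynomial
$Z\in\F_q[x,y]$.
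\begin{enumerate}
\item $Z$ vanishes at the affine points of $T$ and at all affine points
of the bad lines in $\mathcal L$.
\item For each other line in $\mathcal L$ whose conic \eqref{eq:conic}
has $a\ne0$, the restriction of $Z$ to this line is divisible by the
square of the linear factor on the left of \eqref{eq:conic}.
\end{enumerate}
The number of conditions is at most
$q^2/20+3q^2/1250+6q<0.0525\,q^2$. The polynomials of degree at most
$0.325\,q$ form a space of dimension greater than
$(0.325\,q)^2/2>0.0528\,q^2$. Hence, there is a nonzero solution $Z$ of
degree $z\le0.325\,q$.

For $m\in\{\infty,0,1\}$, extend the function $Z\psi_m$ to $\F_q^2$ by
giving it the value $0$ on $T$. On each line of $\mathcal L$ with local
map $\psi_m$, this function is a polynomial of degree at most $z+2$.
Indeed, it vanishes on a bad line. On any other line, with parameter
$\xi$, it equals the polynomial $ZQ/(a\xi+b)$. At the points of $S$,
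this follows from \eqref{eq:conic}. At the points of $T$, both sides
vanish by (i) and (ii). Moreover, \eqref{eq:psi} and (i) give
\begin{equation}\label{eq:three}
Z\psi_1-Z\psi_0-Z\psi_\infty=ZE\quad\text{on }\F_q^2.
\end{equation}

Let $Z_0$ be the homogeneous part of $Z$ of degree $z$. The polynomial
$W=x^2(x+1)^2Z_0(x,1)$ is nonzero, and its degree is at most
$z+4<q/3$. Choose $g$ as in Lemma~\ref{lem:hilbert}. Since
$q-8-z>q/2$, there is a form $\tilde g(x,y)$ of degree $q-8-z$ with
$\tilde g(x,1)=g$. Put
$$
H=x^2y^2(x+y)^2\,\tilde g.
$$
This form has degree $q-2-z$. On each line of $\mathcal L$, one of the
three squares is constant, and so the restriction of $H$ has degree at
most $q-4-z$. Hence, $HZ\psi_m$ has degree at most $q-2$ on each line
with local map $\psi_m$, and its sum over $\F_q^2$ vanishes. Multiplying
\eqref{eq:three} by $H$ and using Lemma~\ref{lem:carry}, we obtain
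$$
0=\sum_{x,y\in\F_q}HZE=\Lambda\bigl(H(x,1)Z_0(x,1)\bigr)=\Lambda(Wg).
$$
This contradicts the choice of $g$.
\end{proof}

\section{Remaining questions}\label{sec:questions}

By Theorem~\ref{thm:even} and the results of \cite{HK13,HL05}, the value
of $m_2(R)$ is now known for every chain ring of length $2$ other than
the Galois rings $\G_q$ with odd $q\ge7$. The first two questions
concern these rings.

\begin{question}
Does $m_2(\Z_{p^2})/p^2$ converge as the prime $p$ grows, and if so,
what is the limit?
\end{question}

By \cite{HK13} and Corollary~\ref{cor:gap}, all limit points lie between
$1/4$ and $44/45$. The upper value is the constant of Voloch's theorem.
Any improvement of that constant, down to $19/20$, carries over through
Theorem~\ref{thm:gap}.

\begin{question}
Is there a constant $c<1$ such that $m_2(\G_q)\le cq^2$ for every odd
prime power $q\ge5$?
\end{question}

Corollary~\ref{cor:gap} and Theorem~\ref{thm:ovals} give such a constant
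for prime $q$. For other $q$, our proof is limited by the known
conditions under which an arc of $\PG(2,q)$ lies in a conic.

\begin{question}
Let $R$ have characteristic $2$. Which arcs of $\PHG(2,R)$ have $q^2+2$
points?
\end{question}

In Example~\ref{ex:even}, the set $T$ lies on a line. We do not know
whether this holds for every such arc when $q$ is large.

\end{document}
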